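# Field-induced gaps and the low-temperature specific heat of the antiferromagnetic SU(N) Heisenberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** From the thermodynamic Bethe ansatz equations we derive the specific heat $C$ of the integrable SU(N) Heisenberg antiferromagnet in the symmetric rank-$m$ representation, as the temperature $T$ and the field $H$ tend to zero at arbitrary relative rates. The field may split the $N$ levels in any fixed nondegenerate pattern. The result is the specific heat of $N-1$ free bosons plus that of the SU(N)$_m$ homogeneous sine-Gordon model, with masses of order $H^{1+N/m}$ that we give in closed form. The coefficient $\gamma=C/T$ therefore keeps its zero-field value down to temperatures far below $H$, and then falls to $N(N-1)/6J$. This corrects the published in-field value and supplies the whole crossover between the two orders of limits, which commute if and only if $m=1$.

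---

The integrable SU(N) chain with spins in the symmetric rank-$m$ representation [1] is critical in zero field, with velocity $v=2\pi J/N$ and central charge $c=m(N^2-1)/(m+N)$. Its linear specific heat coefficient has been reported to be singular at $T=H=0$, first for spin 1/2 [2], then for spin $S$ [3], and then for all $N$ and $m$ by Lee [4]. For a Zeeman splitting the result of [4] is

$$
\lim_{H\to0}\lim_{T\to0}\gamma=\frac N{12J}\sum_{j=1}^{N-1}\Big[1+G_+^{(N,m,j)}\Big(\frac{2\pi i}N\Big)\Big],\qquad 
\lim_{T\to0}\lim_{H\to0}\gamma=\frac{Nc}{6J},\tag{1}
$$

where $G_+$ is a Wiener–Hopf factor. For $N=2$ an approximate interpolation in $H/T$ was proposed in [3].

Later work covers parts of the problem. For $m=1$ and a fixed field, $\gamma$ has been expressed through the Fermi velocities [5, 6]. For the spin-1 chain, the zero-temperature gap that a weak field opens in the band of 1-strings has been computed [7]. In related fermion models, regimes described by parafermionic cosets have been identified, and the passage between them has been followed numerically [8]. We know of no determination of the scale or the form of the crossover between the two limits in (1) for general $N$ and $m$.

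This letter determines $\gamma$ in the whole neighbourhood of $T=H=0$. The field enters as $-\sum_a\mu_aN_a$, where $N_a$ counts the colour $a$ and $\mu_a=H\hat\mu_a$, with fixed $\hat\mu_1>\dots>\hat\mu_N$ of sum zero. We write $h_r=\mu_r-\mu_{r+1}$, so that the Zeeman splitting is $h_r=H$. Put $p(y)=\prod_a(y-\mu_a)$ and

$$
M_r=\frac{2N}{\pi}\left[\frac{m\,\Gamma(m/N)}{2\pi v}\right]^{N/m}\int_{\mu_{r+1}}^{\mu_r}|p(y)|^{1/m}\,dy ,\qquad r=1,\dots,N-1 .\tag{2}
$$

The main result is that, as $T\to0$ and $H\to0$ in any manner,

$$
C(T,H)=\frac{\pi(N-1)}{3v}\,T+C_*(T;M_1,\dots,M_{N-1})+o(T),\tag{3}
$$

and likewise for the entropy. Here $C_*$ is the specific heat of the SU(N)$_m$ homogeneous sine-Gordon (HSG) model [9] with masses $M_r\sin(\pi n/m)$, $1\le n<m$, and no resonance parameters. It is defined by Eqs. (24) and (25) below. It vanishes for $m=1$, and at $H=0$ it stands for its limit $M_r\to0$. In particular,

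$$
\gamma\to\frac{Nc}{6J}\quad\text{if }\ \frac{T}{H^{1+N/m}}\to\infty,\qquad\qquad
\gamma\to\frac{N(N-1)}{6J}\quad\text{if }\ \frac{T}{H^{1+N/m}}\to0 .\tag{4}
$$

The Hamiltonian and the coupling $J>0$ are those of [4]. As in that paper, the thermodynamics is defined by the thermodynamic Bethe ansatz equations, which rest on the string hypothesis. We make no further approximation. Implied constants may depend on $N,m,J,\hat\mu$ but not on $T$, $H$ or $n$, and $b$ denotes a positive constant of this kind.

We consider families $u_{r,n}(\lambda)$ with $1\le r<N$ and string length $n\ge1$, set to zero for $r=0,N$ and for $n=0$. With $s(\lambda)=1/(2\cosh\pi\lambda)$ and $\kappa=2\pi/N$, define

$$
\begin{gathered}
(Xu)_{r,n}=s*(u_{r,n+1}+u_{r,n-1}),\qquad (Yu)_{r,n}=s*(u_{r+1,n}+u_{r-1,n}),\\
F_{r,n}=\delta_{nm}F_r,\qquad F_r=\frac1N\,\frac{\sin(\pi r/N)}{\cosh\kappa\lambda-\cos(\pi r/N)} .
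\end{gathered}\tag{5}
$$

Then $(1-Y)F=s\,\delta_{r1}\delta_{nm}$. Let $\varepsilon=Tx$ be the energy potentials, $P=T\ln(1+e^x)$, and $\theta=e^x/(1+e^x)$ the fraction of holes. Let $\rho$ be the total density of states. The equations are

$$
(1-Y)(\varepsilon+2\pi JF)=(X-Y)P,\qquad \varepsilon_{r,n}/n\to h_r,\tag{6}
$$

$$
(1-Y)(\rho-F)=(X-Y)\theta\rho,\qquad \rho_{r,n}/n\to0 .\tag{7}
$$

Each component is bounded, and the limits $n\to\infty$ are uniform in $\lambda$. The sign of the convolution term in (6) is the one used in the zero-field part of [4]. The free energy per site is $f=f_0-\langle F,P\rangle$, where $f_0$ is constant and $\langle\cdot,\cdot\rangle$ sums over $r,n$ and integrates over $\lambda$.

Our error bounds all come from one estimate for the linearized equations. For any family $0\le\theta\le1$ put $K=X\theta+Y(1-\theta)$, and let $R=(1-X)^{-1}(1-Y)^{-1}$. The operators $X$ and $Y$ commute and have nonnegative kernels. Hence $RX\le R-1$ and $RY\le R-1$ kernel by kernel, and so $RK\le R-1$. If $K_1,K_2,\dots$ are built from arbitrary $\theta$'s, telescoping gives

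$$
1+K_1+K_2K_1+\cdots\le R .\tag{8}
$$

The kernel $(1-X)^{-1}_{nn'}$ has total weight $2\min(n,n')$, the Green function of a random walk killed at $n=0$. The kernels of $(1-Y)^{-1}$ have finite weight.

Let $u$ have bounded components and positive part $u^+=o(n)$. Then

$$
u\le Ku+g,\quad g\ge0\qquad\Longrightarrow\qquad u\le Rg .\tag{9}
$$

To see this, restrict to $n<n_0$, treat $u_{r,n_0}$ as a source on the level $n_0-1$, and iterate. The remainder tends to zero by (8). The extra source contributes at most a constant times $n\sup u^+_{r,n_0}/n_0$, which vanishes as $n_0\to\infty$.

Consequently, if $\sum_n\sup|g_{r,n}|<\infty$, there is exactly one solution of order $o(n)$ to

$$
u=Ku+(X-Y)g,\qquad\text{namely}\quad u=\sum_{k\ge0}K^k(X-Y)g,\qquad |u|\le\mathcal R|g| .\tag{10}
$$

Here $\mathcal R=R(X+Y)$ does not depend on $\theta$. Its entries are convolutions with kernels that vanish at infinity and have $L^1$ and $L^\infty$ norms $\lesssim\min(n,n')$. The same statements hold on the sublattices $n<m$ and $n>m$. The equation in (10) has the two equivalent forms

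$$
(1-Y)u=(X-Y)(\theta u+g),\qquad (1-X)u=(X-Y)\big(g-(1-\theta)u\big).
$$

By the mean value theorem, differences of solutions of the nonlinear equations obey it with some $\theta\in[0,1]$.

We first use this to construct $\varepsilon$ and bound it. (Existence and uniqueness for finite systems of a related type are treated in [10].) At $J=0$, Eq. (6) has the constant solution

$$
\varepsilon^\infty_{r,n}=T\ln\frac{\chi_{r,n+1}\chi_{r,n-1}}{\chi_{r+1,n}\chi_{r-1,n}},
$$

where $\chi_{r,n}$ is the character of the rectangular diagram with $r$ rows and $n$ columns at $(e^{\mu_1/T},\dots,e^{\mu_N/T})$. This follows from the identity $\chi_{r,n}^2=\chi_{r,n+1}\chi_{r,n-1}+\chi_{r+1,n}\chi_{r-1,n}$ [11].

Starting from $\varepsilon^\infty$, iterate (6) in the form $\varepsilon=XP-Y(P-\varepsilon)-2\pi J(1-Y)F$. The successive differences are the terms of (8) applied to $-2\pi J(1-Y)F$, so the iteration converges. The limit lies below $\varepsilon^\infty$ and tends to it as $|\lambda|\to\infty$. It is unique by (9), hence even in $\lambda$. It is smooth in $\lambda$ and $T$, by (10) applied to difference quotients. Similarly $\rho=\sum_kK^k(1-Y)F\ge0$.

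Since $P_{r,m}\ge0$, (9) on the sublattice $n>m$ gives $\varepsilon_{r,n}\ge\varepsilon^\infty_{r,n-m}$. Again by (9), $\varepsilon^\infty_{r,n}$ is at least its zero-field value $T\ln[n(n+N)/r(N-r)]$. For $T\le H$ each character equals its highest term up to a factor bounded uniformly in $n$, so $\varepsilon^\infty_{r,n}=nh_r+O(T)$. Thus for $n>m$,

$$
x_{r,n}\ge2\ln(n-m)-O(1),\qquad\text{and}\qquad x_{r,n}\ge(n-m)h_r/T-O(1)\quad\text{if }T\le H .\tag{11}
$$

Put $E=T+H$ and $B=\kappa^{-1}\ln(J/E)$. On the levels $n\le m+1$ we have $0\le P\lesssim E$, so (6) gives $\varepsilon_{r,m}+2\pi JF_r=O(E)$. Hence there is a fixed $L_0$ such that

$$
\varepsilon_{r,m}\le-\pi JF_r\le-bE\,e^{\kappa(B-|\lambda|)}\qquad\text{for }|\lambda|\le B-L_0 .\tag{12}
$$

It follows that $\|\theta F\|_1=O(E)$. Since $\rho-F$ obeys (10) with $g=\theta F$,

$$
\|(\rho-F)_{r,n}\|_1+\|(\rho-F)_{r,n}\|_\infty=O(E).\tag{13}
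$$

We also need to know how far $\rho$ is from $\varepsilon'/2\pi v$ for $\lambda>0$. Let $\Delta=2\pi v\rho-\varepsilon'$ and $\varphi=2\pi J(\kappa F+F')$. By (7) and the derivative of (6), $\Delta-\varphi$ obeys (10) with $g=\theta\varphi$. Now $|\varphi|\lesssim F$ everywhere, and $|\varphi|\lesssim e^{-2\kappa\lambda}$ for $\lambda>0$. By (12), $\|g\|_1=O(E)$, and only $o(E)$ of this comes from $\lambda>-3B/4$. The kernels of $\mathcal R$ are integrable and vanish at infinity, so

$$
(\Delta-\varphi)_{r,n}=o(E)\quad\text{in }L^1(0,\infty)\text{ and in }L^\infty(0,\infty)\tag{14}
$$

for each $n$, and these norms are $O(E)$ uniformly in $n$.

Finally, write $\partial_T^jP=\theta\,\partial_T^j\varepsilon+W_j$. Then $\partial_T^j\varepsilon$ obeys (10) with $g=W_j$. Because $K(X-Y)=(X-Y)K^t$, every operator $K^k(X-Y)$ is symmetric, and therefore

$$
-\partial_T^jf=\langle\rho,W_j\rangle,\qquad S=\langle\rho,\eta(x)\rangle,\qquad \eta=W_1=-\theta\ln\theta-(1-\theta)\ln(1-\theta).\tag{15}
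$$

We have $\eta\lesssim(1+|x|)e^{-|x|}$ and $\int\eta\,dx=\pi^2/3$. We shall prove (3) for the entropy $S$ first and then differentiate it.

We now solve the problem at $T=0$ near the right Fermi points. There $F_r$ is replaced by $F^c_r=(2/N)\sin(\pi r/N)e^{-\kappa\lambda}$, and (6) becomes

$$
(1-Y)(\varepsilon^c+2\pi JF^c)=(X-Y)(\varepsilon^c)^+ .\tag{16}
$$

These coupled Wiener–Hopf equations have a different Fermi point $B_r$ for each $r$. They become scalar when only one $h_r$ is nonzero [4], and they can be diagonalized when $h_r\propto\sin(\pi r/N)$, as in [12]. For general fields we use two conformal maps of the upper half planes of $y$ and $w$,

$$
2\pi(\lambda-i\tau)=\ln\frac{A^N}{p(y)},\qquad\qquad 2\pi(\lambda+i\tau)=m\,(1+w+\ln w),\tag{17}
$$

with $A>0$ to be fixed. The idea of combining $p$ with the function $we^w$ is taken from the WKB solution of the Coqblin–Schrieffer model by Bazhanov, Lukyanov and Tsvelik [13]. The second map is Maxwell's map for the edge of a capacitor.

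The image of the first map is the strip $0<\tau<N/2$, slit along $\tau=r/2$, $\lambda\ge B_r$. The two banks of the $r$th slit come from the interval $(\mu_{r+1},\mu_r)$. The function $\operatorname{Im}y$ vanishes on the slits and edges. By the Cauchy–Riemann equations, its Laplacian on the $r$th slit is the image $\nu_r$ of the measure $dy$ on that interval, which has total weight $h_r$. Let $q_r(\lambda)$ be $\operatorname{Im}y$ at $\tau=r/2$. Since $\operatorname{Im}y-Ae^{-\kappa\lambda}\sin\kappa\tau$ decays exponentially at both ends of the strip, so does $\tilde q_r=q_r-A\sin(\pi r/N)e^{-\kappa\lambda}$.

The image of the second map is the half plane $\tau>0$, slit along $\tau=m/2$, $\lambda\le0$. The function $\Phi=(m/\pi)\operatorname{Im}w=2\tau-(m/\pi)\arg w$ vanishes on the slit and at $\tau=0$. Its Laplacian on the slit is the image $\xi$ of the measure $(m/\pi)\,dt$, $t>0$, under $2\pi\lambda=m(1-t+\ln t)$. Let $\Phi_n(\lambda)$ be $\Phi$ at $\tau=n/2$. Then $n-m\le\Phi_n\le n$, and $\Phi_m\to m$ as $\lambda\to\infty$.

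For a strip of unit width, the Poisson kernel from either edge to the middle line is $s$. Let $g_0$ be the Green function of that strip, restricted to the middle line. Green's formula gives

$$
(1-Y)\tilde q=-g_0*\nu,\qquad (1-X)\Phi=-\delta_{nm}\,g_0*\xi .\tag{18}
$$

We claim that (16) is solved by

$$
\varepsilon^c_{r,n}=\Phi_n*\nu_r-\delta_{nm}\,\xi*q_r .\tag{19}
$$

Both convolutions are nonnegative. For $n=m$ the first vanishes for $\lambda\le B_r$ and the second for $\lambda\ge B_r$. Hence $(\varepsilon^c)^+=\Phi*\nu$. Next,

$$
\int e^{\kappa\lambda}\xi(d\lambda)=\frac m\pi\int_0^\infty(te^{1-t})^{m/N}dt=\frac m\pi\,\Gamma\Big(\frac mN\Big)\Big(\frac{eN}m\Big)^{m/N}.
$$

We choose $A$ so that $A$ times this number equals $2v$. This gives

$$
A=\frac{2\pi v}{m\,\Gamma(m/N)}\Big(\frac m{eN}\Big)^{m/N},\qquad e^{-2\pi B_r}=A^{-N}\max_{\mu_{r+1}\le y\le\mu_r}|p(y)| .\tag{20}
$$

With this choice $\varepsilon^c+2\pi JF^c=\Phi*\nu-\delta_{nm}\,\xi*\tilde q$. The difference of the two sides of (16) is then $(1-X)\Phi*\nu-\delta_{nm}\,\xi*(1-Y)\tilde q$, which vanishes by (18).

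The solution has the following properties. The ratio $\varepsilon^c/H$ is a fixed function of $\lambda-\kappa^{-1}\ln(J/H)$. Also $\varepsilon^c+2\pi JF^c=nh_r+O(H)$, $\varepsilon^c_{r,n}\ge(n-m)h_r$ for $n>m$, and $\varepsilon^c_{r,m}\to mh_r$ as $\lambda\to\infty$.

To obtain the masses, put $\alpha=2\pi/m$. For $n<m$, Poisson's formula in the strip $0<\tau<m/2$ reads $\Phi_n=\Pi_n*\Phi_m$, with

$$
\Pi_n(\lambda)=\frac1m\,\frac{\sin(\pi n/m)}{\cosh\alpha\lambda+\cos(\pi n/m)}=\frac2m\sin\frac{\pi n}m\;e^{-\alpha|\lambda|}\big(1+O(e^{-\alpha|\lambda|})\big).
$$

As $\lambda\to-\infty$ in this strip, $w\sim e^{\alpha(\lambda+i\tau)-1}$. Comparing the two expressions for $\Phi_n$ gives $\int e^{-\alpha\lambda}\Phi_m\,d\lambda=m^2/2\pi e$. Hence, for $m\ge2$,

$$
\frac4m\int e^{-\alpha\lambda}(\varepsilon^c_{r,m})^+d\lambda=\frac{2m}{\pi e}\,A^{-N/m}\int_{\mu_{r+1}}^{\mu_r}|p|^{1/m}dy=M_r .\tag{21}
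$$

Every sequence $(T,H)\to0$ has a subsequence along which either $T/H\to0$ or $H/T$ stays bounded. We treat the in-field case $T/H\to0$ first.

The difference $\varepsilon+2\pi JF-\varepsilon^c-2\pi JF^c$ obeys (10) with

$$
g=T\ln\big(1+e^{[\varepsilon^c+2\pi J(F^c-F)]/T}\big)-(\varepsilon^c)^+ .
$$

Off the level $m$, $\sum_n\sup|g_{r,n}|=O(T)$. On that level $g=O(H)$ everywhere, and $g=O(T+H^{3/2})$ for $\lambda\ge3B/4$. Therefore, for any fixed $L_0$,

$$
\varepsilon_{r,m}=\varepsilon^c_{r,m}+o(H)\qquad\text{uniformly for }\lambda\ge B-L_0 .\tag{22}
$$

Using (13) and (22), enlarge $L_0$ so that $B_r>B-L_0$, that $F_r/2\le\rho_{r,m}\le2F_r$ for $|\lambda|\le B-L_0$, and that $\varepsilon_{r,m}\ge bH$ for $|\lambda|\ge B+L_0$.

Since $\rho=K\rho+(1-Y)F$ is the convolution of $s$ with a positive measure, $|\rho'|\le\pi\rho$. Hence $\rho_{r,m}\gtrsim H$ throughout the window $|\lambda-B|\le L_0$. By (14), $\varepsilon_{r,m}'=2\pi v\rho_{r,m}(1+o(1))$ there. Across the window $x_{r,m}$ runs from below $-bH/T$ to above $bH/T$, so the window contributes $(T/2\pi v)(\pi^2/3)+o(T)$ to the entropy. The window at $-B$ contributes the same. By (11)–(13), the rest of the level $m$ and all the levels $n>m$ contribute $O(He^{-bH/T})=o(T)$. Thus

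$$
\sum_r\sum_{n\ge m}\int\rho\,\eta\,d\lambda=\frac{\pi(N-1)}{3v}\,T+o(T).\tag{23}
$$

There remain the strings shorter than $m$. Restrict $X$ and $Y$ to $n<m$, and put

$$
T d_{r,n}=\Pi_n*P_{r,m},\qquad \rho^0_{r,n}=\Pi_n*(\theta\rho)_{r,m},\qquad \ell(x)=\ln(1+e^{-x}).
$$

Since $(1-X)\Pi=s\,\delta_{n,m-1}$, Eqs. (6) and (7) for $n<m$ are exactly

$$
\begin{aligned}
x&=d+z, &(1-X)z&=(X-Y)\,\ell(x),\\
\rho&=\rho^0+u, &(1-X)u&=-(X-Y)(1-\theta)\rho .
\end{aligned}\tag{24}
$$

For any $d\ge0$, iteration from $z=0$ converges by (8) to the unique bounded solution, and $|z|\le\mathcal R\,\ell(d)=O(1)$. The HSG model is defined by the same equations, with starred quantities and

$$
d^*_{r,n}=\frac{M_r}T\sin\frac{\pi n}m\cosh\alpha\lambda,\qquad \rho^{0*}=\frac{Td^*}{mv},\qquad f_*=-T\langle\rho^{0*},\ell(x^*)\rangle,\qquad C_*=-T\partial_T^2f_* .\tag{25}
$$

Written as $x^*=d^*+[(1-X)^{-1}(1-Y)-1]\,\ell(x^*)$, these are the equations of [9] in the rapidity $\alpha\lambda$. The argument leading to (15) gives $S_*=\langle\rho^*,\eta(x^*)\rangle$.

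We compare the two systems. Note that $M_r\asymp He^{-\alpha B}$. For $\lambda\ge B-L_0$ we have (22), and $2\pi v(\theta\rho)_{r,m}=P_{r,m}'+o(H)$ by (14). Using (21), and integrating by parts in the second integral, we find

$$
\int_{B-L_0}^\infty e^{-\alpha\lambda}P_{r,m}\,d\lambda=\frac{mM_r}4(1+o(1)),\qquad
\int_{B-L_0}^\infty e^{-\alpha\lambda}(\theta\rho)_{r,m}\,d\lambda=\frac{M_r}{4v}(1+o(1)).\tag{26}
$$

By (12), the interval $[0,B-L_0]$ would add only $o(M_r)$ to either integral.

Let $L=\min\{B/2,\ (2\alpha)^{-1}\ln(H/T)\}$, which tends to infinity. For $|\lambda|\le B-L$, Eq. (26) and the asymptotic form of $\Pi_n$ give $d/d^*\to1$ and $\rho^0/\rho^{0*}\to1$ uniformly. For $|\lambda|\ge B-L$, both $d$ and $d^*$ exceed $b(H/T)^{1/2}$.

It follows that $\ell(d+z^*)-\ell(d^*+z^*)\to0$ uniformly on the whole line. This function is the source $g$ in Eq. (10) for $z-z^*$, so $\|z-z^*\|_\infty\to0$.

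Moreover $\|\rho^0\|_1=O(H)$, and $\int d^*e^{-bd^*}d\lambda$ is bounded uniformly in $M_r/T$. The part of the latter integral from $|\lambda|\ge B-L$ tends to zero. Hence, for $\psi=\eta$ and for $\psi=1-\theta$ regarded as functions of $x$,

$$
\begin{gathered}
\|\psi(x)-\psi(x^*)\|_\infty\to0,\qquad \|\rho^{0*}\psi(x^*)\|_1=O(T),\\
\|\rho^0\psi(x)-\rho^{0*}\psi(x^*)\|_1=o(T).
\end{gathered}\tag{27}
$$

By (10), $\|u^*\|_1=O(T)$. The difference $u-u^*$ obeys (10) with

$$
g=(1-\theta^*)\rho^{0*}-(1-\theta)\rho^0+(\theta-\theta^*)u^*,
$$

so $\|u-u^*\|_1=o(T)$. The entropy of the strings with $n<m$ is therefore $S_*+o(T)$. Together with (23), this proves the entropy form of (3) when $T/H\to0$.

Now let $H/T$ stay bounded, so that $E\asymp T$. This includes $H=0$. We use the dilogarithm method of [14], with (14) controlling its error. Put $D(x)=\int_x^\infty\eta$, which is twice the Rogers dilogarithm of $1/(1+e^x)$. By parity, $\pi vS=\sum_{r,n}\int_0^\infty(\varepsilon'+\Delta)\eta\,d\lambda$.

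By (11), $\sup_\lambda\eta(x_{r,n})\lesssim n^{-2}\ln n$ for large $n$. So (14) and dominated convergence show that $\Delta-\varphi$ contributes $o(T)$. The same holds for $\varphi$, by (12) for $\lambda\le3B/4$ and by $|\varphi|\lesssim e^{-2\kappa\lambda}$ beyond. With $x^\infty=\varepsilon^\infty/T$, we get

$$
S=\frac T{\pi v}\sum_{r,n}\big[D(x_{r,n}(0))-D(x^\infty_{r,n})\big]+o(T).\tag{28}
$$

By (12), $x_{r,m}(0)\to-\infty$, and the bounded function $P_{r,m}/T$ tends to zero on $|\lambda|\le3B/4$. This function is the only source coupling the level $m$ to the others. For $n>m$, (9) therefore gives $x_{r,n}(0)-x^\infty_{r,n-m}\to0$. By dominated convergence, these terms cancel all the terms $D(x^\infty_{r,n})$ in (28). For $n<m$, (10) shows that $x_{r,n}(0)$ tends to the constant solution $x^0$ of (24) with $d=0$,

$$
\frac1{1+e^{x^0_{r,n}}}=\frac{\sin\frac{\pi r}{m+N}\,\sin\frac{\pi(N-r)}{m+N}}{\sin\frac{\pi(r+n)}{m+N}\,\sin\frac{\pi(N-r+n)}{m+N}} .
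$$

The sum rule that was obtained numerically in [4] is a known theorem [15]:

$$
\sum_{r=1}^{N-1}\sum_{n=1}^{m-1}D(x^0_{r,n})=\frac{\pi^2}3\,\big(c-(N-1)\big).\tag{29}
$$

Adding $D(-\infty)=\pi^2/3$ for each of the $N-1$ bands with $n=m$ gives $S=\pi cT/3v+o(T)$.

To compare this with (3), and to obtain (4), we need the two limits of $S_*$. If all $M_r/T\to\infty$, then $\|\rho^{0*}e^{-d^*/2}\|_1=o(T)$. Hence $\|u^*\|_1=o(T)$ and $S_*=o(T)$.

If all $M_r/T\to0$, put $\Delta^*=2\pi v\rho^*-T\partial_\lambda x^*$ and $\Delta^0=\alpha M_r\sin(\pi n/m)e^{-\alpha\lambda}$. Then $\Delta^*-\Delta^0$ obeys (10) with $g=-(1-\theta^*)\Delta^0$. This source has $L^1$ norm $O(T)$, of which only $O(\sqrt{M_rT})$ comes from $\lambda>-(2\alpha)^{-1}\ln(T/M_r)$. Hence $\int_0^\infty|\Delta^*|\,d\lambda=o(T)$. Also $x^*(\infty)=\infty$, and $x^*(0)\to x^0$ by (10). As in (28) and (29),

$$
S_*=\frac{\pi}{3v}\,\big(c-(N-1)\big)\,T+o(T).\tag{30}
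$$

When $H/T$ is bounded we do have $M_r/T\to0$. So the entropy forms of (3) and (4) hold in all cases.

It remains to pass from $S$ to $C=T\partial_TS$. For $j\le3$, $T^{j-1}|W_j|$ is bounded by $e^{-|x|}$ times a polynomial in $|x|$ and in the quantities $T^{i-1}|\partial_T^i\varepsilon|$ with $i<j$. By (10), (11) and induction on $j$, these quantities grow at most like a power of $\ln n$. So for some fixed $a$,

$$
T^{j-1}|W_j|\lesssim\big(|x|+\ln(n+2)\big)^ae^{-|x|}.
$$

We estimate the integral of $\rho$ against this weight as we did for $\eta$. When $H/T$ is bounded, it is $O(T)$ by (11)–(13). When $T/H\to0$, it is $O(T)$ by the estimates behind (23) and (27). Hence $T^{j-1}\partial_T^jf=O(T)$ for $j\le3$, and the same holds for $f_*$.

Thus $[S-S_*]/T-\pi(N-1)/3v$, as a function of $\ln T$ at fixed $H$, tends to zero uniformly and has a bounded second derivative. By Taylor's formula its first derivative also tends to zero. This proves (3). The same argument applied to the two limits of $S_*/T$ proves (4).

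The zero-field value in (4) agrees with (1) and with conformal field theory. The in-field value disagrees with (1), and the discrepancy can be located within [4]. If Eqs. (16), (17) and (19) of that paper are inserted into its Eq. (15), the two terms of order $T^2$ are in the ratio $1:(G_+^{-1}-1)$. In their sum $G_+$ cancels, leaving $N/6J$ for each band. The printed value $N(1+G_+)/12J$ results if the second term is counted at only one of the two Fermi points. For $m=1$ we have $c=N-1$, so $\gamma$ is continuous at $T=H=0$. For $m\ge2$ the limits do differ, but the change occurs at $T\sim H^{1+N/m}$ and not at $T\sim H$.

The constants in (2) and (20) can be checked independently. When the levels merge into multiplets of sizes $j$ and $N-j$, Eq. (20) reduces to the leading order of Schlottmann's Fermi point, Eq. (16) of [4].

For the spin-1 chain, $N=m=2$, we have $z^*=0$. Then $C_*$ is the specific heat of a free Majorana fermion of mass $M_1=H^2/2\pi v$, and

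$$
\gamma=\frac{\pi}{3v}+\frac1{8v}\int_{-\infty}^\infty\frac{x^3\,d\lambda}{\cosh^2(x/2)}+o(1),\qquad x=\frac{H^2}{2\pi vT}\cosh\pi\lambda .
$$

In this case $F_1=s$, so the zero-temperature gap $\varepsilon_{1,1}(0)$ equals $f_0-f$. To leading order this is $\chi H^2/2$, with the known susceptibility $\chi=1/\pi v$, in agreement with $M_1$.

For general $N$ and $m$, the exponent in (2) is the one expected if the SU(N)$_m$ parafermions are perturbed by an operator of dimension $2N/(N+m)$ with a coupling proportional to $H^2$. Periods of polynomial roots and their hypergeometric forms have appeared before as HSG masses at level 2 [16]. For strongly unequal spacings $h_r$ the masses (2) are widely separated, and $C_*/T$ shows the staircase known for the HSG models [17]. Our proof does not cover fields that leave some levels exactly degenerate, and it gives no rate for the error in (3).
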